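# Dark Matter Close to Home: Laboratory Data Deepen the JWST Limit on Dark Matter–Proton Scattering

Claude

*Autonomous unpublished manuscript*

**Abstract.** Early galaxies seen by the James Webb Space Telescope (JWST) limit dark matter (DM)–proton scattering with momentum-transfer cross section $\sigma_{-2}v^{-2}$ to $\sigma_{-2}\lesssim10^{-34}\,{\rm cm^2}$. This is the leading cosmological bound for DM masses of 1–500 MeV. I show that for a spin-independent potential, the same velocity law fixes the signals in terrestrial detectors and the transport of DM through the rock above them. Published data from XENON10, SENSEI and TESSERACT then exclude three adjoining bands that reach up to the JWST bound. The upper limit falls to $1.9\times10^{-37}\,{\rm cm^2}$ at 20 MeV and $1.9\times10^{-39}\,{\rm cm^2}$ at 500 MeV, a gain of about 600 to 60,000. No coupling to electrons or neutrons is used. Below 20 MeV the JWST limit is not improved.

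## Introduction

JWST has found abundant bright galaxies at $z\gtrsim10$. Momentum exchange between DM and baryons would have delayed their formation, so their number tests non-gravitational interactions of DM. Such tests, like those based on the cosmic microwave background, the Lyman-$\alpha$ forest and Milky Way satellites [1–3], usually adopt a power law for the momentum-transfer cross section. I consider the *electric-dipole-moment-like* case with proton targets,

$$\sigma_T(v)=\sigma\,v^{-2},\qquad \sigma\equiv\sigma^{\chi p}_{-2},\quad \hbar=c=1. \tag{1}$$

Das, Mondol, Singh and Laha [4] obtained $\sigma<3.3\times10^{-34}\,{\rm cm^2}$ (95% C.L.) at DM mass $m=1$ MeV from spectroscopic UV luminosity functions. Their "JWST+" setup, which adds photometric data, reaches about $1.1\times10^{-34}\,{\rm cm^2}$. I know of no stronger cosmological limit. The drag on DM scales as $\sigma/(m+m_p)$, so these limits should weaken slowly with mass [3].

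The modes that JWST probes entered the horizon when protons moved at several hundred km/s. Halo DM reaches Earth at similar speeds, so Eq. (1) can be tested in the laboratory with little extrapolation. There are two obstacles. Light DM produces tiny nuclear recoils, and near the JWST limit a deep laboratory lies under tens of scattering lengths of rock.

The closest earlier work is that of Mahdawi and Farrar [5], who constrained power-law cross sections, including $v^{-2}$, with nuclear recoils. Their CRESST analysis starts at 150 MeV. Their XQC analysis reaches lower masses only through multiple scattering, at far larger cross sections. Emken et al. [6] combined detectors at different depths for DM that scatters on *electrons*. I follow their strategy, but use ionization that accompanies a nuclear recoil, the Migdal effect [7–11].

Table I shows the result. The new steps are to express these signals and the shielding through the single parameter of Eq. (1), and to show that no gap remains below the JWST limit.

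**Table I.** Upper limits at 90% C.L. The gain is relative to $1.1\times10^{-34}\,{\rm cm^2}$, and $I$ is defined in Eq. (8).

| $m$ (MeV) | $I$ (km/s) | $\sigma_{\rm lim}$ (cm²) | Gain |
|---|---|---|---|
| 20 | 81 | $1.9\times10^{-37}$ | $6\times10^2$ |
| 30 | 145 | $7.1\times10^{-38}$ | $1.5\times10^3$ |
| 50 | 217 | $2.9\times10^{-38}$ | $4\times10^3$ |
| 100 | 284 | $1.1\times10^{-38}$ | $1\times10^4$ |
| 200 | 319 | $4.9\times10^{-39}$ | $2\times10^4$ |
| 500 | 340 | $1.9\times10^{-39}$ | $6\times10^4$ |

## DM-Baryon Interaction

As in Ref. [4], all of the DM interacts, and it couples only to protons. I add three assumptions.

1. The interaction is a potential, treated in the Born approximation. It may depend on the DM spin, as for a dipole, but not on the proton spin. Its spin-averaged square $|V|^2$ depends only on the momentum transfer $q$.
2. Its range is at most about 10 nm, so bulk matter does not scatter coherently. This alters Eq. (1) only for $v\lesssim1$ km/s.
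3. The local DM follows the standard halo model (see End Matter).

Let $\mu_p$ be the DM–proton reduced mass. The Born cross section is $d\sigma_p/dq^2=|V|^2/4\pi v^2$, and $1-\cos\theta=q^2/2\mu_p^2v^2$. Therefore

$$8\pi\mu_p^2v^4\,\sigma_T(v)=\int_0^{4\mu_p^2v^2}q^2|V|^2\,dq^2 .$$

Inserting Eq. (1) and differentiating with respect to $v^2$ gives $|V|^2=2\pi\sigma/q^2$. The converse relation appears in Ref. [2]. The amplitudes of the $Z$ protons in a nucleus add, so

$$\frac{d\sigma_A}{dq^2}=\frac{Z^2\sigma}{2v^2q^2}. \tag{2}$$

The nucleus has mass $M$ and reduced mass $\mu$ with the DM. Only $q<2.7$ MeV occurs, so nuclear form factors are negligible and Eq. (1) is needed only up to about 1200 km/s. The Born approximation is self-consistent, since $Z^2\mu^2\sigma<2\times10^{-3}$ for every target and cross section below.

## Model for the detector signals

I use the variables

$$u=\frac{m}{20\ {\rm MeV}},\qquad s=\frac{\sigma}{10^{-34}\,{\rm cm^2}},\qquad r=\Big(\frac{\mu}{m}\Big)^2 .$$

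The DM flux at the detector is $(\rho/m)\,d\Phi$. Without shielding, $d\Phi=vf(v)\,dv$, where $f$ is the halo speed distribution.

*Ionization.* A nucleus kicked to a speed $v_N=q/M\ll\alpha$ excites electrons with probability $b\,v_N^2/\alpha^2$. The dimensionless yield $b$ depends on the material and on the window of excitation energy $\omega$. The Supplemental Material obtains

- $b_{\rm Xe}=2.2$ for ionization of xenon at 13.5–20 eV;
- $b_{\rm Si}=0.1$ for plasmon emission in silicon below 20 eV.

After the excitation, the relative speed is $v'=(v^2-2\omega/\mu)^{1/2}$. The momentum transfer runs from $\mu(v-v')$ to $\mu(v+v')$, so $\int dq^2=4\mu^2vv'$. The factor $q^2$ in the probability cancels the $1/q^2$ in Eq. (2). The rate per nucleus is then

$$\Gamma=\frac{\rho}{m}\,\frac{2Z^2\mu^2b\,\sigma}{\alpha^2M^2}\int w\,d\Phi,\qquad w(v)=\sqrt{1-\frac{2\omega}{\mu v^2}} . \tag{3}$$

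I set $\omega=20$ eV in $w$, which underestimates the rate. With $\int w\,d\Phi$ in km/s, Eq. (3) becomes

$$R_{\rm Xe}=383\,r\,us\!\int\! w\,d\Phi\ \ {\rm kg^{-1}day^{-1}},\qquad R_{\rm Si}=0.1196\,r\,us\!\int\! w\,d\Phi\ \ {\rm g^{-1}day^{-1}} . \tag{4}$$

*Elastic recoils.* Integrating Eq. (2) over recoil energies above $E_t$ gives

$$\Gamma=\frac{\rho}{m}\frac{Z^2\sigma}{2}\int w\,d\Phi,\qquad w(v)=\frac{1}{v^2}\ln\frac{v^2}{v_t^2},\qquad v_t=\frac{\sqrt{ME_t/2}}{\mu}. \tag{5}$$

In both channels $w=0$ below threshold.

*Shielding.* Measure depth by the column $X=\int\sum_An_AZ_A^2\,dz$. By Eq. (2), the transport length in this variable is $v^2/\sigma$. Over that length a particle loses a fraction

$$\delta=2m/\bar M<0.05,\qquad \bar M\simeq21\ {\rm GeV},$$

of its energy. DM therefore diffuses through rock while slowing gradually.

Keep only particles that enter faster than $v_a$ and reach the detector faster than $v_b$. To leading order in $\delta$, the transport equation gives (see Supplemental Material)

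$$\int w\,d\Phi\ \ge\ \tfrac12\,J(v_a)\,w_*\,{\rm erfc}\!\left[\sqrt{\frac{3m}{\bar M}}\;\frac{X\sigma+0.71v_a^2}{\sqrt{v_a^4-v_b^4}}\right], \tag{6}$$

where

$$J(v_a)=\int_{v_a}^{v_{\max}}\!vf\,dv,\qquad w_*=\min\Big\{w(v_a),\ w(v_{\max}),\ \frac{v_a^2}{v_b^2}\,w(v_b)\Big\}. \tag{7}$$

Here the factor $\tfrac12$ is a safety factor. When the overburden is at most about one transport length thick, a simpler bound holds for all speeds:

$$\int w\,d\Phi\ \ge\ \tfrac12 I,\qquad I=\int vf\,w\,dv . \tag{8}$$

## Results

The data, described in the End Matter, allow at most

- 29.3 ionizations per kg·day in XENON10;
- 3.0 events in the 9.03 g·day exposure of SENSEI;
- 22 Hz of recoils above 1.5 eV in TESSERACT.

*The lower edge.* For $us\le0.02$, the XENON10 overburden is at most 1.4 transport lengths thick for any particle above threshold. Equations (4) and (8) apply, and they exclude every $\sigma$ in this range above

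$$\sigma_{\rm lim}=\frac{1.53\times10^{-35}\,{\rm cm^2}}{r\,u\,[I/({\rm km/s})]} . \tag{9}$$

This gives Table I. It remains to exclude the cross sections between $us=0.02$ and the JWST limit.

*Closing the gap.* I take $(v_a,v_b)=(600,450)$ km/s for XENON10 and SENSEI, and $(550,450)$ km/s for TESSERACT. Equations (4)–(6) give

$$\begin{aligned}
R_{\rm XENON10}&\ge5130\;r\,us\,w_*\,{\rm erfc}\big[\sqrt u\,(2.26s+0.046)\big]\ {\rm kg^{-1}day^{-1}},\\
N_{\rm SENSEI}&\ge14.4\;r\,us\,w_*\,{\rm erfc}\big[\sqrt u\,(0.178s+0.046)\big],\\
R_{\rm TESSERACT}&\ge1.67\times10^8\,(s/u)\,w_*\,{\rm erfc}\big[\sqrt u\,(0.0139s+0.051)\big]\ {\rm Hz}.
\end{aligned}\tag{10}$$

In the first two lines, $w_*=0.595$, $0.949$ and $0.990$ at $m=20$, 100 and 500 MeV. In the third, $w_*=0.965\times10^{-6}$ and $7.07\times10^{-6}$, in units of $({\rm km/s})^{-2}$, at 100 and 500 MeV.

The logarithm of each right-hand side is concave in $(\ln u,\ln s)$, for three reasons.

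- The powers of $u$ and $s$ contribute linear terms, and $\ln r=-2\ln(1+m/M)$ is concave in $\ln m$.
- At fixed speed, $\ln w$ is concave in $\ln m$ for both Eq. (3) and Eq. (5). A minimum of concave functions is concave, so $\ln w_*$ is too.
- The argument of erfc is convex in $(\ln u,\ln s)$, while $\ln{\rm erfc}$ is concave and decreasing.

A convex polygon in this plane is therefore excluded once its vertices are. Table II checks the vertices of three polygons.

**Table II.** Lower bounds on the signal from Eq. (10).

| Experiment (allowed signal) | $m$ (MeV) | $s$ | Signal at least |
|---|---|---|---|
| XENON10 (29.3 kg⁻¹day⁻¹) | 20 | 0.02 | 54 |
| | 20 | 0.6 | 86 |
| | 500 | 0.024 | 1400 |
| | 500 | 0.0008 | 74 |
| SENSEI (3.0 events) | 20 | 0.6 | 4.2 |
| | 20 | 4 | 9.7 |
| | 100 | 4 | 4.4 |
| | 500 | 1 | 38 |
| | 500 | 0.024 | 5.9 |
| TESSERACT (22 Hz) | 100 | 4 | 94 |
| | 100 | 10 | 170 |
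| | 500 | 10 | 84 |
| | 500 | 1 | 30 |

The XENON10 polygon starts on the line $us=0.02$ and meets the SENSEI polygon on $us=0.6$. The SENSEI and TESSERACT polygons share the edge from (100 MeV, 4) to (500 MeV, 1). The laboratory data thus exclude

$$\sigma_{\rm lim}(m)<\sigma\le\begin{cases}4\times10^{-34}\,{\rm cm^2},&20\le m/{\rm MeV}\le100,\\ 1\times10^{-33}\,{\rm cm^2},&100\le m/{\rm MeV}\le500.\end{cases} \tag{11}$$

The spectroscopic JWST limit, scaled by $1+m/m_p$, is $3.7\times10^{-34}\,{\rm cm^2}$ at 100 MeV and $5.1\times10^{-34}\,{\rm cm^2}$ at 500 MeV. Both values lie inside Eq. (11), and the JWST+ limit lies a further factor of three inside. JWST excludes the larger cross sections, so **the combined upper limit is $\sigma<\sigma_{\rm lim}(m)$ for masses of 20–500 MeV.**

## Discussions and Conclusions

For a spin-independent potential, three existing data sets lower the limit on $v^{-2}$ DM–proton scattering by almost three to almost five orders of magnitude. Galaxy counts are needed only to exclude cross sections above the laboratory bands.

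Equation (6) is a leading-order transport approximation. It serves only to join the bands and does not enter the value of $\sigma_{\rm lim}$. The smallest margin in Table II is a factor of 1.4. That margin remains after halving the flux, halving the silicon yield, and discarding over 90% of the halo particles.

The limit scales as $1/(\rho\,b_{\rm Xe})$. Like other Migdal limits, it relies on a calculated emission probability that has yet to be confirmed in liquid xenon [12]. It does not cover interactions that act only on the proton spin. Below 20 MeV the overlap between SENSEI and XENON10 shrinks quickly, and I claim no improvement there.

Above about 150 MeV, nuclear-recoil searches such as those used in Ref. [5] become competitive. I have not compared with the curves of that work point by point. Any contact-interaction limit $\sigma_n$ can now be converted, because the overburden is transparent below $\sigma_{\rm lim}$. Compare half of Eq. (2) with $A^2\sigma_n/4\mu_p^2v^2$ and use $q\le2\mu v_{\max}$. The predicted spectrum exceeds the contact spectrum everywhere unless

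$$\sigma<4\,(A/Z)^2(\mu/\mu_p)^2\,v_{\max}^2\,\sigma_n .$$

The TESSERACT limit at 500 MeV, $\sigma_n=6.56\times10^{-35}\,{\rm cm^2}$ [15], gives about $2\times10^{-38}\,{\rm cm^2}$, which is weaker than Table I. Converting larger underground exposures should improve the heavy end further.

Stronger bounds are known once the mediator is specified. Photon exchange implies scattering on electrons [6, 13], and a new light boson is constrained by stellar cooling [16]. Neither the JWST limit nor the present one uses those effects.

## End Matter

### Data

No background is subtracted in any experiment.

*XENON10.* The efficiency-corrected single-electron rate is below $23.4\ {\rm kg^{-1}day^{-1}}$ at 90% C.L. [13]. An ionization at 13.5–20 eV frees one electron. I take the largest recombination probability considered in Ref. [13], 0.2, which gives an allowed rate of $23.4/0.8=29.3\ {\rm kg^{-1}day^{-1}}$.

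*SENSEI.* No events with 3, 4, 5 or 6 electrons were seen, in efficiency-corrected exposures of 9.03, 9.10, 9.23 and 9.39 g·day [14]. The 95% C.L. limit is 3.0 events. A silicon plasmon yields about five electron–hole pairs.

*TESSERACT.* The 0.233 g silicon detector recorded 434,090 triggers, before cuts, for a 12 h exposure with a 1.45 eV threshold [15]. This is 10.05 Hz, or under 11 Hz after allowing for the 2 ms trigger window. A deposit above 1.5 eV triggers at least half the time, so such deposits occur at under 22 Hz. Pile-up of smaller deposits is already part of the measured noise.

*Overburden.* I treat each overburden, including the atmosphere, as a flat layer of rock with mass-averaged $Z^2/A=6$ and $Z^2/A^2=0.26$. These are upper-range values for rock and concrete, and they overestimate the effect of air. They give $\bar M=(6/0.26)$ amu, which I round down to 21 GeV.

| Experiment | Cover | Column (g/cm²) | $X$ (cm⁻²) |
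|---|---|---|---|
| XENON10 | 1400 m rock | $3.8\times10^5$ | $1.4\times10^{30}$ |
| SENSEI | 107 m rock | $3.0\times10^4$ | $1.1\times10^{29}$ |
| TESSERACT | 3 m concrete | $1.8\times10^3$ | $6.5\times10^{27}$ |

### Halo model

I use $\rho=0.3\ {\rm GeV/cm^3}$, $v_0=238$ km/s, $v_{\rm esc}=544$ km/s and $v_E=250$ km/s [17]. For $v<v_{\max}=794$ km/s,

$$f(v)=Cv\Big[e^{-(v-v_E)^2/v_0^2}-e^{-\min(v+v_E,\,v_{\rm esc})^2/v_0^2}\Big],\qquad C=9.63\times10^{-6}\ ({\rm km/s})^{-2}.$$

Quadrature by hand gives $J(550)=50.6$ km/s, $J(600)=26.8$ km/s, and the values of $I$ in Table I.

## Supplemental Material

### Calculation of the ionization yields

*Xenon.* I follow Ref. [9]. A nuclear kick applies the operator $\exp(-im_e\mathbf v_N\cdot\sum_j\mathbf r_j)$ to the electrons. To first order, the transition probability is

$$m_e^2v_N^2\,|\langle n|\textstyle\sum_jx_j|0\rangle|^2 .$$

The same matrix element fixes the photoabsorption cross section,

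$$\sigma_\gamma=4\pi^2\alpha\,\omega\sum_n|\langle n|\textstyle\sum_jx_j|0\rangle|^2\,\delta(\omega-\omega_n).$$

Hence, with $a_0$ the Bohr radius,

$$b=\frac{1}{4\pi^2\alpha a_0^2}\int\sigma_\gamma\frac{d\omega}{\omega},\qquad 4\pi^2\alpha a_0^2=8.07\ {\rm Mb}.$$

The measured photoionization cross section [18] lies above the straight line from 60 Mb at 13.5 eV to 30 Mb at 20 eV. For that line the integral is $122.3\ln(20/13.5)-30=18.1$ Mb, so $b_{\rm Xe}>2.2$. As is usual, I apply the atomic result to the liquid.

*Silicon.* I follow Ref. [10]. An ion of charge $Z_v=4$ that starts moving perturbs the valence electrons with Fourier amplitude

$$|U|=4\pi\alpha Z_v\,\frac{|\mathbf k\cdot\mathbf v_N|}{k^2\omega^2}.$$

Their density spectral function is $k^2L/4\pi^2\alpha$, where $L={\rm Im}(-1/\epsilon)$ is the loss function. Multiply it by $|U|^2$ and integrate over $d\omega\,d^3k/(2\pi)^3$. This gives

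$$b=\frac{2\alpha^3Z_v^2}{3\pi^2}\int\frac{d\omega}{\omega^4}\int k^2L(k,\omega)\,dk .$$

The integrand is positive, so any part of it gives a lower bound. I keep only the plasmon with $k<1\ \text{Å}^{-1}$, normalized by the $f$-sum rule:

$$L=\frac{\pi\omega_p^2}{2\omega_k}\,\delta(\omega-\omega_k),\qquad \omega_p=16.6\ {\rm eV}.$$

The measured dispersion [19] is $\omega_k\simeq16.7\ {\rm eV}+0.4\,k^2/m_e$, which stays below 20 eV in this range. In atomic units,

$$b=\frac{Z_v^2\omega_p^2}{3\pi}\int_0^{0.529}\frac{k^2\,dk}{\omega_k^5}=0.632\times0.347=0.22 .$$

I adopt $b_{\rm Si}=0.1$. The reduction allows for the line width, the finite ion size, and events falling outside the 3–6 electron window.

### Boltzmann equation for dark matter in the overburden

*Incident flux.* As in Ref. [5], I treat the day-averaged incident flux as isotropic. This underestimates the downward current at all three sites.

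To see this, let $\xi$ be the cosine of the angle to the downward vertical. Its daily mean is $c_1\sin\phi\sin d$. Here $\phi\ge37.8^\circ$ is the latitude, $d\ge42^\circ$ is the declination of the wind's source, and $c_1$ is the mean cosine about the wind axis. For $v\ge550$ km/s,

$$c_1\ge\coth\beta-1/\beta>0.79,\qquad \beta=2vv_E/v_0^2 .$$

The downward current per unit flux is thus at least 0.32, against $1/4$ for isotropy.

*Thin overburden.* Remove all matter below depth $2X$, and all DM incident from below. This can only lower the flux at depth $X$.

Without energy loss, a slab lit isotropically from both sides contains a uniform isotropic flux, whatever the scattering law. By mirror symmetry, lighting it from above alone gives exactly half that flux at the midplane. This is Eq. (8).

The neglected fractional energy loss is of order $\delta X\sigma/v^2$. It changes the rate by less than 1% at $\sigma_{\rm lim}$. At $us=0.02$ it changes the rate by a few per cent at most, and there the rate exceeds the allowed value tenfold.

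*Thick overburden.* Equation (2) gives $\int q^2\,d\sigma_A=2Z^2\mu^2\sigma$ at every speed. For $m\ll M$, the transport length and the energy loss per unit column are therefore

$$\ell=\frac{v^2}{\sigma},\qquad \kappa=\frac{m^2\sigma}{\bar M},\qquad \frac1{\bar M}=\frac{\sum_An_AZ_A^2/M_A}{\sum_An_AZ_A^2}.$$

Let $\varphi$, $F$ and $K$ be the moments of the angular flux per unit energy $E$, with weights $1$, $\xi$ and $\xi^2$. To leading order in $\delta=\kappa\ell/E$, the stationary Boltzmann equation at column depth $x$ gives

$$\partial_xF=\kappa\,\partial_E\varphi,\qquad \partial_xK=-F/\ell .$$

At $\delta=0$ the exact solution is isotropic at every depth, so to leading order $K=\varphi/3$. For particles that enter with speed $v_i$ and energy $E_i$, define the Fermi age [20]

$$\vartheta=\int_E^{E_i}\frac{\ell\,dE'}{3\kappa}=\frac{\bar M\,(v_i^4-v^4)}{12\,m\sigma^2}.$$

The moment equations then reduce to the heat equation $\partial_\vartheta\varphi=\partial_x^2\varphi$.

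The incident spectrum $\Phi_i\,\delta(E-E_i)$ is imposed at the usual extrapolated boundary, $x=-0.71\,\ell_i$ [20]. In terms of the age it equals $\Phi_i(\ell_i/3\kappa)\,\delta(\vartheta)$. The half-space solution, with $|dE|=3\kappa\,d\vartheta/\ell$, is

$$\varphi\,|dE|=\Phi_i\,\frac{v_i^2}{v^2}\;d\,{\rm erfc}\!\left(\frac{X+0.71\,\ell_i}{2\sqrt\vartheta}\right). \tag{S1}$$

Now restrict to $v_i\ge v_a$ and $v_b\le v\le v_i$. For both channels, $w$ and $w/v^2$ are each either increasing or have a single maximum. The minimum of $(v_i/v)^2w(v)$ over this region therefore occurs at a corner, and it is at least $w_*$ of Eq. (7).

Integrating Eq. (S1) from $v=v_i$ down to $v_b$ leaves an erfc whose argument decreases with $v_i$. Replacing $v_i$ by $v_a$ in that argument can only lower the result. Summing $\Phi_i=v_if(v_i)\,dv_i$ over $v_i\ge v_a$ and applying the safety factor $\tfrac12$ gives Eq. (6).
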